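\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\omega}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\Hh}{\widehat{H}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
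\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[$F$-pure wild quotient singularities]{Du Bois complex and extension of forms for $F$-pure wild quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the quotient of a smooth variety of characteristic $p$ by an automorphism of order $p$ with a single fixed point. We prove that if $X$ is $F$-pure, then $X$ has a log resolution and is Du Bois, and that differential forms on its smooth locus extend: with log poles in degree one, and regularly in all other degrees. There is no restriction on $p$ or on the dimension. From dimension three on, these singularities are not Cohen-Macaulay.

We also characterize their $F$-purity by the length of the fixed scheme. For arbitrary finite groups acting freely in codimension one, we show that $F$-pure quotients of dimension $n$ are tame when $p>n+3$, and that this bound is sharp. The proofs rest on a normal form for automorphisms of order $p$, with weights read off from the Jordan blocks of the linear part.
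\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over the complex numbers, log canonical singularities are Du Bois by Koll\'ar-Kov\'acs \cite{KK10}. Park \cite{Park23}, building on Kebekus-Schnell \cite{KS21}, proved that forms on a normal Du Bois variety extend with log poles over the locus where its singularities are not rational. Both theorems come from Hodge theory. In characteristic $p$, the natural substitute for log canonicity is $F$-purity, and one would like to know what survives. This paper settles the question for isolated quotients by $\Z/p$. It falls short of the general problem: we do not prove that every $F$-pure singularity is Du Bois.

We work over an algebraically closed field $k$ of characteristic $p>0$. A variety $X$ is \textit{$F$-pure} if $\O_X\to F_*\O_X$ splits locally. Its Du Bois complex $\DB^0_X$ is the derived pushforward of the structure sheaf from the cdh site to the Zariski site, and $X$ is \textit{Du Bois} if $\O_X\to\DB^0_X$ is a quasi-isomorphism. By an \textit{isolated $\Z/p$-quotient} $(X,x)$ we mean $X=Y/\langle\sigma\rangle$, where $Y$ is a smooth affine variety of dimension $n\ge2$, $\sigma$ is an automorphism of order $p$ with a single fixed point $y$, and $x$ is the image of $y$.

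\subsubsection*{\textnormal{\textbf{The Du Bois property and extension of forms.}}}

Our main result is the following.

\begin{thm}
\label{thm: main}
Let $(X,x)$ be an $F$-pure isolated $\Z/p$-quotient.
\begin{enumerate}
\item There is a log resolution $\mu:(\widetilde X,E)\to(X,x)$, which is an isomorphism over $X\smallsetminus x$, such that
$$
R\mu_*\O_{\widetilde X}\cong\O_X,\qquad R\mu_*\O_{\widetilde X}(-E)\cong\I_x .
$$
Moreover, $X$ is Du Bois.
\item Every $j$-form on $X\smallsetminus x$ has at most a log pole along every prime divisor over $x$. If $j\ne1$, it is regular along every such divisor.
\end{enumerate}
\end{thm}

In the terminology of \cite{Park23}, $(X,x)$ is a log rational pair. The theorem relates to earlier work as follows.

\begin{itemize}
\item For $n\ge3$, the variety $X$ is not Cohen-Macaulay \cite{Fogarty81}, so it is neither rational nor strongly $F$-regular. Quotients of this kind give Totaro's terminal non-Cohen-Macaulay singularities \cite{Totaro19,Totaro24}, and the counterexamples of Baudin-Bernasconi-Kawakami to Frobenius-stable Grauert-Riemenschneider vanishing \cite{BBK}.
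\item Kawakami proves logarithmic extension in degree $n-1$ for all normal $F$-pure varieties, and in degree one for isolated $F$-injective singularities. He also shows that it can fail in intermediate degrees, even for strongly $F$-regular varieties \cite[Theorems A and D, Corollary 5.3]{Kawakami26b}. The new content of (2) is the range $2\le j\le n-2$ and the absence of poles.
\item Local vanishing for $F$-pure threefolds with $p>5$ is due to Kawakami \cite{Kawakami26a}. Schwede's theorem \cite{Schwede09} deduces the Du Bois property in characteristic zero from $F$-injectivity modulo a dense set of primes. Statement (1) concerns one fixed characteristic.
\end{itemize}

\begin{cor}
\label{cor: larger groups}
Let a finite group $G$ with $p^2\nmid|G|$ act on a smooth affine variety $Y$ of dimension at least two, fixing a point and acting freely elsewhere. If $Y/G$ is $F$-pure, then Theorem \ref{thm: main}(2) holds for $Y/G$.
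\end{cor}

\subsubsection*{\textnormal{\textbf{A normal form and a numerical criterion.}}}

An automorphism of order $p$ with an isolated fixed point is never linearizable. The next theorem shows that its linear part nevertheless determines a weighted filtration with respect to which it is close to the identity.

\begin{thm}
\label{thm: weights}
Let $\sigma$ be an automorphism of a power series ring $(S,\m)$ over $k$ with $\sigma^p=1$, and put $\Delta=\sigma-1$. Suppose the Jordan blocks of $\sigma$ on $\m/\m^2$ have sizes $t_1,\dots,t_r<p$. Then there are coordinates $x_{i,j}$, $0\le j<t_i$, with $\Delta x_{i,j}\equiv x_{i,j+1}$ modulo $\m^2$ (where $x_{i,t_i}=0$), such that for the weights
$$
\wt(x_{i,j})=p+1-t_i+2j
$$
we have $\wt(\Delta f)\ge\wt(f)+2$ for all $f\in S$.
\end{thm}

Here $\wt(f)$ is the least weight of a monomial of $f$. Thus $\Delta$ induces a derivation $D$ of weight $2$ on the polynomial ring $\gr S$, with $D^p=0$. We call $\sigma$ \textit{non-degenerate} if the vector field $D$ vanishes only at the origin.

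\begin{thm}
\label{thm: criterion}
Let $(X,x)$ be an isolated $\Z/p$-quotient. Then the Jordan blocks of $\sigma$ at $y$ have sizes $t_i<p$, and the length $\ell$ of the fixed scheme satisfies
$$
\ell\ \ge\ \prod_i\frac{p+1+t_i}{p+1-t_i}.
$$
The following are equivalent: $X$ is $F$-pure; equality holds; $\sigma$ is non-degenerate at $y$.
\end{thm}

Non-degeneracy means that, after one weighted blow-up, the action becomes a free action of a finite flat group scheme. This is how Theorem \ref{thm: main} is proved.

Weighted blow-ups, and the degeneration of $\Z/p$ to $\alpha_p$ along the exceptional divisor, were used for linear actions by Posva-R\"osler-Yasuda \cite{PRY} and Fan-Li \cite{FanLi}. Totaro \cite{Totaro24} analyzes particular nonlinear actions by blowing up until the quotient has toric singularities. Normal forms for a different class of nonlinear actions are given by Lorenzini-Schr\"oer \cite{LS}. We add the choice of weights for nonlinear actions, and the fact that $F$-purity forces these weights to work.

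\subsubsection*{\textnormal{\textbf{Tameness in large characteristic.}}}

The same method applies to all finite groups, and to fixed loci of any dimension.

\begin{thm}
\label{thm: tame}
Let a finite group $G$ act on a smooth quasi-projective variety $Y$ of dimension $n$, freely in codimension one. If $Y/G$ is $F$-pure and $p>n+3$, then every stabilizer has order prime to $p$; in particular, $Y/G$ is strongly $F$-regular.

For every prime $p\ge5$, there is an $F$-pure isolated $\Z/p$-quotient of dimension $p-3$.
\end{thm}

For $p=5$, the extremal example is Artin's rational double point $E_8^1$ \cite{Artin77}. This is the exceptional case in the theorem of Kawakami-Takamatsu on Frobenius liftability \cite{KT}.

\subsubsection*{\textnormal{\textbf{Overview of the paper.}}}

Section \ref{sec: background} collects the linear algebra we need, and Section \ref{sec: weights} proves Theorem \ref{thm: weights}. Section \ref{sec: F-purity} relates $F$-purity to the vector field $D$ and proves Theorem \ref{thm: criterion}. Theorem \ref{thm: main} is proved in Section \ref{sec: Du Bois}, and Theorem \ref{thm: tame} in Section \ref{sec: tame}.

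\section{Overview of Tate cohomology and graded nilpotent operators}
\label{sec: background}

Let $M$ be a $k$-vector space with an operator $\Delta$ such that $\Delta^p=0$. Put $\Tr=\Delta^{p-1}$; when $\Delta=\sigma-1$, this is $1+\sigma+\dots+\sigma^{p-1}$. The \textit{Tate complex} $T(M)$ has a copy of $M$ in each degree $a\in\Z$. Its differential is $\Delta$ for $a$ even and $\Tr$ for $a$ odd, and its cohomology is denoted $\Hh^a(M)$. The module $M$ is a direct sum of Jordan blocks. It is free over $k[\Delta]/\Delta^p$ if and only if $\Hh^0(M)=0$, or equivalently $\Hh^1(M)=0$. For a bounded complex $M$, we write $T(M)$ for the total complex. The functor $T$ preserves quasi-isomorphisms.

Suppose $M$ has a decreasing filtration $F^\bullet$, by ``weight'', which $\Delta$ raises by $2$. Set
$$
\lambda_a=pa\quad(a\text{ even}),\qquad\lambda_a=pa-p+2\quad(a\text{ odd}).
$$
Taking $F^{l+\lambda_a}M$ in the $a$-th copy of $M$ defines a subcomplex $F^lT(M)$, and $\gr T(M)=T(\gr M)$. A filtered quasi-isomorphism of bounded complexes induces a quasi-isomorphism on each $F^lT$.

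\subsubsection*{\textnormal{\textbf{Strings.}}}

Now let $M$ be graded by weight, with an operator $D$ of weight $2$ such that $D^p=0$. We let $D$ act on tensor products and duals by the Leibniz rule. A \textit{string} of length $t\le p$ and center $c$ is a Jordan block with basis in weights
$$
c-t+1,\ c-t+3,\ \dots,\ c+t-1.
$$
Every $M$ is a direct sum of strings, unique up to isomorphism. Strings of length $p$ are called \textit{free}; they are projective and injective.

\begin{defn}
The module $M$ is \textit{centered at $c$} if all its non-free strings have center $c$.
\end{defn}

The next lemma is the graded form of the Clebsch-Gordan rule that underlies the Verlinde category (see e.g. \cite{Ostrik20}).

\begin{lem}
\label{lem: tensor}
If $M$ and $M'$ are centered at $c$ and $c'$, then $M\otimes M'$ is centered at $c+c'$.
\end{lem}

\begin{proof}
Let $J_t$ be the string of length $t$ and center $0$. We claim that $J_2\otimes J_t\cong J_{t+1}\oplus J_{t-1}$ for $t<p$. Let $e,f$ be generators of the two factors. Then $D^t(e\otimes f)=t\,De\otimes D^{t-1}f\neq0$, while $D^{t+1}=0$ on the tensor product. Hence $e\otimes f$ generates a direct summand $J_{t+1}$. The tensor product is generated by $e\otimes f$ and $De\otimes f$, so the complement is a single string. Its center is $0$ because the weights are symmetric.

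A tensor product with a free module is free. Therefore every $J_2^{\otimes a}$ is centered at $0$. For $s,t<p$, the module $J_s\otimes J_t$ is a summand of $J_2^{\otimes(s+t-2)}$, and the lemma follows.
\end{proof}

\begin{lem}
\label{lem: shift}
Let $0\to M\to C\to M'\to0$ be exact, with $C$ free. Then the non-free strings of $M$ of length $t$ and center $c$ are in bijection with those of $M'$ of length $p-t$ and center $c-p$.
\end{lem}

\begin{proof}
The module $C$ is the sum of an injective hull of $M$ and a free module. So we may assume that $M$ is one string and $C$ is the free string ending in weight $c+t-1$. The quotient then occupies the weights from $c+t+1-2p$ to $c-t-1$.
\end{proof}

\section{Weights for an automorphism of order $p$}
\label{sec: weights}

Call coordinates \textit{adapted} if $\Delta x_{i,j}\equiv x_{i,j+1}$ modulo $\m^2$. Let $V$ be their span, with the weights of Theorem \ref{thm: weights}, and let $D_0$ be the linear vector field with $D_0x_{i,j}=x_{i,j+1}$. Then $(V,D_0)$ is centered at $p$. All weights of $V$ lie in $[2,2p-2]$, and their sum is $np$, where $n=\dim S$.

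\subsection{Proof of Theorem \ref{thm: weights}}

Fix adapted coordinates. A \textit{term} is a pair consisting of a coordinate $x$ and a monomial $g$ of degree $d\ge2$ that appears in $\Delta x$. Call it \textit{low} if $e:=\wt(g)-\wt(x)<2$, and in that case define its \textit{slope} to be $(2-e)/(d-1)>0$. Since $e\ge2d-(2p-2)$, a low term has $d<p$. Hence only finitely many low terms are possible. In view of the identity
\begin{equation}
\label{eqn: Leibniz}
\Delta(fg)=\Delta f\cdot g+f\cdot\Delta g+\Delta f\cdot\Delta g,
\end{equation}
it is enough to find adapted coordinates without low terms.

Suppose there is a low term. Let $\epsilon$ be the largest slope, and let $d$ be the least degree of a term of slope $\epsilon$. Increase the weight of every coordinate by $\epsilon$, and call the new weight $\wt_\epsilon$. By the choice of $\epsilon$ and by \eqref{eqn: Leibniz}, $\Delta$ raises $\wt_\epsilon$ by at least $2$. It therefore induces a derivation
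$$
D'=D_0+D_d+D_{d+1}+\cdots
$$
of the associated graded polynomial ring, where $D_b$ collects the terms of slope $\epsilon$ and degree $b$. From $\Delta^p=0$ we get $D'^p=0$. The part of this equation that raises the degree by $d-1$ is
$$
0=\sum_{i=0}^{p-1}D_0^iD_dD_0^{p-1-i}=\ad(D_0)^{p-1}(D_d).
$$

View $D_d$ as an element of $\Sym^dV\otimes V^\vee$. For the original weights, it is homogeneous of weight less than $2$. As $d<p$, this module is a summand of $V^{\otimes d}\otimes V^\vee$, so it is centered at $(d-1)p\ge p$ by Lemma \ref{lem: tensor}. Its non-free strings therefore lie in weights at least $p-(p-2)=2$. Thus $D_d$ lies in a sum of free strings, where $\ker\ad(D_0)^{p-1}=\im\ad(D_0)$. We obtain $D_d=[D_0,\xi]$ for some $\xi\in\Sym^dV\otimes V^\vee$ with $\wt_\epsilon(\xi)=0$.

Replace each coordinate $x$ by $x'=x-\xi(x)$. The new coordinates are adapted and define the same filtration $\wt_\epsilon$, so no slope exceeds $\epsilon$. Modulo terms of degree greater than $d$,
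$$
D'x'_{i,j}\equiv(D_0+D_d-D_0\xi)x_{i,j}=(1-\xi)D_0x_{i,j}=x'_{i,j+1}.
$$
So either the largest slope has decreased, or it is unchanged and $d$ has increased. This can happen only finitely many times. \qed

\medskip

All the coordinate changes are polynomial. Hence if $S=\widehat\O_{Y,y}$ and $\sigma$ acts on $Y$, the coordinates can be chosen in $\O_{Y,y}$.

\subsection{Weights of invariant forms}

From now on, we list the coordinates of Theorem \ref{thm: weights} as $x_1,\dots,x_n$, with weights $w_i$. We write $A=\gr S=k\oplus A_+$. Giving $dx_i$ the weight $w_i$ extends the filtration to forms, where $\Delta$ induces the Lie derivative along $D$. The form $dx=dx_1\wedge\dots\wedge dx_n$ has weight $np$. We will often use the invariants
$$
N_i=\prod_{a=0}^{p-1}\sigma^a(x_i),
$$
whose initial forms are $x_i^p$.

\begin{lem}
\label{lem: invariants}
Let $\theta\in\Omega^j_A$ be nonzero, homogeneous and killed by $D$. Let $d$ be the least degree of a monomial in its coefficients. Then $\wt(\theta)\ge p$ if $d+j=1$, and $\wt(\theta)\ge2p$ if $d+j\ge2$.
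\end{lem}

\begin{proof}
If $d\ge p$ or $j\ge p$, this holds because all $w_i\ge2$. Otherwise $\Sym^dV\otimes\wedge^jV$ is a summand of $V^{\otimes(d+j)}$, so it is centered at $(d+j)p$. The component of $\theta$ in this module is killed by $D_0$, because $D-D_0$ raises degrees. So some string ends in weight $\wt(\theta)$. A non-free string ends in weight at least $(d+j)p$, and a free one ends in weight at least $2+2(p-1)=2p$.
\end{proof}

\section{A description of $F$-purity via the leading vector field}
\label{sec: F-purity}

\subsection{Non-degenerate automorphisms}

\begin{prop}
\label{prop: non-degenerate}
Suppose $\sigma$ is non-degenerate and $n\ge1$. Then:
\begin{enumerate}
\item $A_+$ is a sum of free strings, and $D(dx)=0$;
\item some Jordan block has size at least $p-3$;
\item an invariant $j$-form on $S$ has weight at least $2p-2$ if $j=1$, and at least $2p$ if $j\ge2$;
\item the ring of invariants $S^\sigma$ is $F$-pure.
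\end{enumerate}
\end{prop}

\begin{proof}
The derivation $D$ defines an action of $\alpha_p$ on $\A^n=\Spec A$, which is free away from the origin. Let $M$ be an equivariant graded free $A$-module of finite rank. Consider its \v Cech complex on $x_1^p,\dots,x_n^p$:
$$
0\to M\to C^1\to\dots\to C^n\to H^n_{A_+}(M)\to0.
$$
Each $C^i$ is a sum of equivariant modules on affine schemes on which $\alpha_p$ acts freely. Such a module has no higher $\alpha_p$-cohomology, since the quotient stack is an affine scheme. Hence each $C^i$ is a sum of free strings.

The residue pairing identifies $H^n_{A_+}(M)$, equivariantly, with the graded dual of $\Hom_A(M,\w_A)$. By Lemma \ref{lem: shift}, we get a bijection
\begin{equation}
\label{eqn: duality}
\left\{\begin{array}{c}\text{non-free strings of }M\\\text{with center }c\end{array}\right\}\longleftrightarrow\left\{\begin{array}{c}\text{non-free strings of }\Hom_A(M,\w_A)\\\text{with center }np-c\end{array}\right\}.
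\end{equation}
It preserves lengths if $n$ is even, and replaces $t$ by $p-t$ if $n$ is odd.

(1) Take $M=A$. A string in $\w_A$ has center at least $np$, and equality holds only for the string $k\,dx$ of length one. A string in $A_+$ has positive center, so it must be free. The string $k\subset A$ must correspond to $k\,dx$, which gives $D(dx)=0$. Comparing the lengths of these two strings shows that $n$ is even or $p=2$. In either case, \eqref{eqn: duality} preserves lengths.

(2) Take $M=\mathrm{Der}(A)$. By (1), the weights of its non-free strings are the negatives of those of $\Omega^1_A$, so they are negative. The element $D\in M$ is nonzero, has weight $2$ and is killed by $\ad D$. Hence $D=\ad(D)^{p-1}\xi$ for a nonzero derivation $\xi$ of weight $4-2p$. Every derivation has weight at least $-\max w_i=1-p-\max t_i$. Therefore $\max t_i\ge p-3$.

(3) The initial form $\theta$ of an invariant form is killed by $D$. For $j\ge2$, apply Lemma \ref{lem: invariants}. Suppose $j=1$ and $\wt(\theta)<2p-2$. The same lemma gives $d\theta=0$. The Cartier operator divides weights by $p$, and there is no nonzero $1$-form of weight less than $2$. So $\theta=dh$ for a homogeneous $h\in A_+$. Now $d(Dh)=0$, so $Dh$ is a $p$-th power of positive weight less than $2p$, and hence $Dh=0$. But $A_+$ is free, so its nonzero invariants have weight at least $2p$. This is a contradiction.

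(4) The graded modules $\gr\m=A_+$ and $\gr(\m\w_S)=A_+dx$ are free. Successive approximation gives $\Hh^0(\m)=\Hh^0(\m\w_S)=0$, so $\m$ and $\m\w_S$ are free over $\Lambda=k[\Delta]/\Delta^p$. In particular, $\w_S$ has an invariant generator.

Put $Q=F_*S/S$, a free $S$-module of finite rank. It is the cokernel of the injection $\m\to F_*\m$, so it is free over $\Lambda$. The same holds for its localizations at products of the $N_i$. The \v Cech complex then shows that $H^n_\m(Q)\cong H^n_\m(Q\otimes\w_S)$ is free over $\Lambda$, and so is its $k$-dual $\Hom_S(Q,S)$. Consequently, the sequence
$$
0\to\Hom_S(Q,S)\to\Hom_S(F_*S,S)\to S\to0
$$
stays exact on invariants. An invariant preimage of $1$ restricts to a Frobenius splitting of $S^\sigma$.
\end{proof}

\subsection{A Tate class of high weight}

For the converse, we follow the weight of the socle of local cohomology through the \v Cech complex. We allow extra parameters in order to treat fixed loci of positive dimension later.

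\begin{lem}
\label{lem: socle}
In the setting of Theorem \ref{thm: weights}, let $z_1,\dots,z_c\in\m$ be nonzero invariants such that $\Hh^0(S)/(z)$ has finite length. Let $K$ be their Koszul complex, filtered by giving the $i$-th generator the weight $\wt(z_i)$. Then $H^0T(K\otimes\w_S)$ contains a nonzero class that lifts to $H^0F^lT(K\otimes\w_S)$, where
$$
l=(n-c)p+\sum_i\wt(z_i).
$$
\end{lem}

\begin{proof}
Let $C=[\w_S\to\bigoplus_i(\w_S)_{N_i}\to\cdots]$ be the \v Cech complex on $N_1,\dots,N_n$, filtered by weight. Give $H=H^n(C)=H^n_\m(\w_S)$ the quotient filtration. The complex $C$ is the union of the Koszul complexes on the powers $N_i^e$. Their initial forms are regular sequences and $S$ is complete, so $C\to H[-n]$ is a filtered quasi-isomorphism. Consider the filtered maps
\begin{equation}
\label{eqn: roof}
T(K\otimes H[-n])\longleftarrow T(K\otimes C)\longrightarrow T(K\otimes\w_S).
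\end{equation}
The first is a filtered quasi-isomorphism. The cohomology of $T(K\otimes\w_S)$ is killed by a power of the ideal $\Tr(S)+(z)$, so it vanishes after inverting any $N_i$. Hence the second map is a quasi-isomorphism, although it need not be a filtered one.

The socle of $H$ is spanned by
$$
e=\left[\frac{(x_1\cdots x_n)^{p-1}\,dx}{N_1\cdots N_n}\right]\in F^0H.
$$
It is killed by $\Delta$ and by $\m$. Tensor $e$ with the top generator of $K$, and place it in the copy of $K\otimes H[-n]$ with index $a=c-n$. This is a cocycle of total degree $0$. It lies in $F^l$, because $\lambda_a\le pa$. Finally, projection to the top term of $K$, followed by the residue map, is an equivariant map of complexes $K\otimes H[-n]\to k[c-n]$. It does not kill our cocycle, and $T(k)$ has zero differential. So the class is nonzero.
\end{proof}

\begin{prop}
\label{prop: converse}
Suppose that $\sigma^p=1$, $n\geq1$, $\Hh^0(S)=k$, and $\w_S$ has an invariant generator. Then all Jordan blocks have size less than $p$, and $\sigma$ is non-degenerate.
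\end{prop}

\begin{proof}
Traces vanish on the fixed locus, so the fixed point is isolated. If there were a block of size $p$, then some orbit $u,\sigma u,\dots,\sigma^{p-1}u$ would be part of a coordinate system. The fixed scheme would then be defined by $n-1$ equations, which is impossible. So Theorem \ref{thm: weights} applies.

Use Lemma \ref{lem: socle} with $c=0$, so that $l=np$. By assumption, every nonzero class in $\Hh^0(\w_S)$ is represented by a generator of $\w_S$. Its initial form is a nonzero multiple of $dx$, of weight exactly $np$. In particular $D(dx)=0$.

Now take the associated graded of \eqref{eqn: roof}. We obtain a map
$$
\Hh^{-n}\big(H^n_{A_+}(\w_A)\big)\longrightarrow\Hh^0(\w_A),
$$
linear over $k[x_1^p,\dots,x_n^p]$, which sends the class of the socle to a nonzero multiple of $dx$. Each $x_i^p$ kills the socle. Hence $x_i^p\,dx\in D^{p-1}\w_A$, and so
$$
x_i^p\in D^{p-1}A\subset(Dx_1,\dots,Dx_n).
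$$
Thus $D$ vanishes only at the origin.
\end{proof}

\subsection{Equivariant Frobenius splittings}

Suppose a finite group $G$ acts on a smooth affine variety $Y$, freely in codimension one, and $Y/G$ is $F$-pure. A splitting of $Y/G$ pulls back over the \'etale locus of $Y\to Y/G$ and extends across codimension two. So $Y$ has a $G$-equivariant Frobenius splitting.

\begin{prop}
\label{prop: slice}
Let $\sigma$ be an automorphism of order $p$ of a smooth affine variety $Y=\Spec B$ with an equivariant Frobenius splitting. Let $y$ be a general point of a $c$-dimensional component of the fixed locus, and put $S=\widehat\O_{Y,y}$. Suppose there is no Jordan block of size $p$ at $y$. Then there are invariants $z_1,\dots,z_c$, forming part of a coordinate system, such that $\overline S=S/(z)$ satisfies the hypotheses of Proposition \ref{prop: converse}.
\end{prop}

\begin{proof}
Let $\varphi$ be the splitting. The closed subscheme $Z=\Spec\Hh^0(B)$ of $Y/\langle\sigma\rangle$ is supported on the image of the fixed locus. It is reduced: if $f^p=\Tr(g)$, then $f=\Tr(\varphi(g))$. Let $x\in Z$ be the image of $y$. By generality, $Z$ is smooth at $x$, and the modules $\Hh^a(B)$ and $\Hh^a(\w_B)$ are free over $\O_Z$ near $x$. Choose invariants $z_1,\dots,z_c$ that restrict to regular parameters of $Z$ at $x$. Then
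\begin{equation}
\label{eqn: Koszul}
H^0T(K\otimes M)=\Hh^0(M)/(z)\qquad\text{for }M=S\text{ and }M=\w_S.
\end{equation}

By Lemma \ref{lem: socle}, $\Hh^0(\w_B)$ is nonzero at $x$, and hence at the generic point of the component of $Z$ through $x$. Choose an invariant top form $\eta$ whose class is nonzero at that generic point. The splitting gives an equivariant retraction of $\w_B\to F_*\w_B^{\otimes p}$, so the class of $\eta^{\otimes p}$ is nonzero there as well. Near $y$, the sheaf $\w_B^{\otimes p}$ has the invariant generator $\prod_a\sigma^a(dx)$. The ratio of $\eta^{\otimes p}$ to this generator is therefore not identically zero on the component. As $y$ is general, we may assume that $\eta$ generates $\w_S$.

Now $\w_S\cong S$ equivariantly. By \eqref{eqn: Koszul}, the filtered map $K\otimes\w_S\to\w_S/\m\w_S$ induces an isomorphism on $H^0T$. Its target is concentrated in weight $np$. So Lemma \ref{lem: socle} gives $l\le np$, that is,
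$$
\sum_i\wt(z_i)\le cp.
$$
By Lemma \ref{lem: invariants}, each $z_i$ has weight at least $p$, and weight at least $2p$ if it has no linear term. Hence every $z_i$ has a linear term. The same applies after any invertible linear substitution of the $z_i$, so their linear terms are independent.

Thus $\overline S$ is a power series ring of dimension $n-c\ge1$, resolved by $K$. By \eqref{eqn: Koszul} we have $\Hh^0(\overline S)=k$, and $\eta/(dz_1\wedge\dots\wedge dz_c)$ is an invariant generator of $\w_{\overline S}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: criterion}}

As in Proposition \ref{prop: converse}, an isolated fixed point has no block of size $p$. The fixed scheme is defined by $\Delta x_1,\dots,\Delta x_n$, and $\wt(\Delta x_i)\ge w_i+2$.

Recall that $n$ power series in $n$ variables, of orders at least $d_1,\dots,d_n$, generate an ideal of colength at least $\prod d_i$. Equality holds exactly when their parts of degrees $d_i$ have no common zero but the origin. Apply this after the substitution $x_i\mapsto x_i^{w_i}$, which is flat of degree $\prod w_i$. We get
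$$
\ell\ \ge\ \prod_{i=1}^n\frac{w_i+2}{w_i}=\prod_{i=1}^r\frac{p+1+t_i}{p+1-t_i},
$$
with equality if and only if $\sigma$ is non-degenerate.

If $\sigma$ is non-degenerate, then $X$ is $F$-pure by Proposition \ref{prop: non-degenerate}(4). If $X$ is $F$-pure, then $\sigma$ is non-degenerate by Proposition \ref{prop: slice} with $c=0$ and Proposition \ref{prop: converse}. \qed

\section{Du Bois complexes and extension of forms}
\label{sec: Du Bois}

Throughout this section, $(X,x)$ is an $F$-pure isolated $\Z/p$-quotient of $Y=\Spec B$. By Theorem \ref{thm: criterion}, $\sigma$ is non-degenerate. The assertions of Theorem \ref{thm: main} are local at $x$. So we may shrink $Y$ and assume that the $x_i$ are \'etale coordinates on $Y$, and that $y$ is the only common zero of the $N_i$.

\subsection{The weighted blow-up and its quotient}

Let $I_m\subset B$ be the ideal of functions of weight at least $m$, and form the graded ring
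$$
\B=\bigoplus_{m\in\Z}I_ms^{-m}=B[s,x_1s^{-w_1},\dots,x_ns^{-w_n}],
$$
in which $s$ has degree $-1$. Then $\B/s\B=A$. Put $\nu_i=N_is^{-pw_i}$, and let $U\subset\Spec\B$ be the union of the affine open sets $\{\nu_i\neq0\}$. It is smooth over $k[s]$. Its special fiber is $U_0=\A^n\smallsetminus0$, and the complement of this fiber is $(Y\smallsetminus y)\times\Gm$.

Let $\G$ be the kernel of the additive polynomial $T^p-s^{2p-2}T$ over $k[s]$. This is one of the group schemes of Tate-Oort \cite{TO70}: it is $\Z/p$ where $s\ne0$, and $\alpha_p$ at $s=0$. By Theorem \ref{thm: weights}, the operator $s^{-2}\Delta$ preserves $\B$. So the formula
$$
f\longmapsto\sum_{a=0}^{p-1}\frac{T(T-s^2)\cdots(T-(a-1)s^2)}{a!}\,(s^{-2}\Delta)^af
$$
extends the action of $\sigma$ to an action of $\G$. At $s=0$, it is the action of $\alpha_p$ defined by $D$.

By non-degeneracy, $\G$ acts freely on $U$. Therefore the quotient map
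$$
q:U\to W=\bigcup_i\Spec\B^\sigma[\nu_i^{-1}]
$$
is a $\G$-torsor. Smoothness descends along the faithfully flat map $q$, so $W$ is smooth over $k[s]$. Its special fiber is $W_0=U_0/\alpha_p$.

Set $\X=[W/\Gm]$ and $\E=[W_0/\Gm]$. On each chart, $\nu_i$ is a unit of positive degree. Hence $\X$ is a smooth tame stack with diagonalizable stabilizers, and $\E$ is a smooth divisor with $\X\smallsetminus\E=X\smallsetminus x$. The coarse space of $\X$ is $\mathrm{Proj}\bigoplus_{m\ge0}I_m^\sigma$, which is projective over $X$.

\begin{lem}
\label{lem: vanishing}
We have $H^i(\X,\O(-m\E))=0$ for all $i>0$ and $m\ge0$.
\end{lem}

\begin{proof}
For large $m$, this is Serre vanishing on the coarse space. By descending induction on $m$, it suffices to show that
$$
H^i(\E,\O_\E(-m\E))=H^i(W_0,\O)_m
$$
vanishes for $i>0$ and $m\ge0$. We use the graded spectral sequence
$$
H^a(\alpha_p,H^b(U_0,\O))\Longrightarrow H^{a+b}(W_0,\O).
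$$
The cohomology $H^\bullet(\alpha_p,M)$ is computed by the part of $T(M)$ in non-negative degrees. So $H^a(\alpha_p,M)_m$ is a subquotient of $M_{m+\lambda_a}$, where $\lambda_0=0$ and $\lambda_a>0$ for $a>0$.

Only $b=0$ and $b=n-1$ occur. The module $H^{n-1}(U_0,\O)$ has negative weights, so it contributes nothing when $m\ge0$. For $b=0$ we have $H^0(U_0,\O)=k\oplus A_+$. If $a>0$, then $A_+$ contributes nothing by Proposition \ref{prop: non-degenerate}(1), and $k$ contributes only in degree $m=-\lambda_a<0$.
\end{proof}

\subsection{Proofs of the main results}

\subsubsection{Proof of Theorem \ref{thm: main}(1)}

We use Bergh's destackification theorem \cite[Theorem 1.2]{Bergh17}. It applies to a smooth tame stack with diagonalizable stabilizers and a simple normal crossing boundary. It provides a sequence of root stacks along boundary components, and of blow-ups in smooth centers having normal crossings with the boundary. When the generic stabilizer is trivial, the last stack has a smooth coarse space with simple normal crossing boundary, and is a root stack over it along that boundary. The sequence is functorial for smooth stabilizer-preserving maps.

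Apply this to $(\X,\E)$, and let $(\widetilde X,E)$ be the final coarse space with its boundary. By functoriality, the sequence is trivial over the smooth scheme $X\smallsetminus x$, so every center lies in the boundary. At each blow-up, a power of the tautological bundle descends to a relatively ample bundle on the coarse space. Thus $\mu:(\widetilde X,E)\to(X,x)$ is a projective log resolution.

Let $\pi:(\X'',\E'')\to(\X',\E')$ be one of the steps, or the final map to the coarse space. We claim that
$$
R\pi_*\O=\O,\qquad R\pi_*\O(-\E'')=\O(-\E').
$$
Suppose first that $\pi$ blows up a center of codimension $c$ contained in exactly $r$ boundary components, with exceptional divisor $P$. Then $\O(-\E'')=\pi^*\O(-\E')\otimes\O((r-1)P)$, and $0\le r-1<c$. If $\pi$ is a $d$-th root stack with root divisor $P$, the same formula holds with $d-1$ in place of $r-1$. The claim follows, because $R\pi_*\O(aP)=\O$ for $0\le a<c$ in the first case and for $0\le a<d$ in the second. Lemma \ref{lem: vanishing} with $m=0,1$ and the normality of $X$ now give the two isomorphisms in the theorem.

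By Elmanto-Morrow \cite{EM}, the Zariski and cdh cohomology of $\O$ agree on smooth $k$-schemes. By Mayer-Vietoris, they also agree on the simple normal crossing divisor $E$. Descent for the abstract blow-up square of $\mu$ therefore identifies the fiber of $\DB^0_X\to\O_x$ with $R\mu_*\O_{\widetilde X}(-E)=\I_x$. Hence $\O_X\to\DB^0_X$ is a quasi-isomorphism. \qed

\subsubsection{Proof of Theorem \ref{thm: main}(2)}

The case $j=0$ follows from normality, so let $j\ge1$. A $j$-form $\theta$ on $X\smallsetminus x$ is an invariant $j$-form on $Y$. By Proposition \ref{prop: non-degenerate}(3), its weight is at least $2p-2+e$, where $e=0$ for $j=1$ and $e=2$ for $j\ge2$. Writing $x_i=s^{w_i}y_i$, we have $dx_i=s^{w_i}(dy_i+w_iy_i\,d\log s)$. Consequently,
$$
\theta\in s^{2p-2+e}\,\Omega^j_U(\log U_0).
$$

The cokernel of $q^*\Omega^1_W(\log W_0)\to\Omega^1_U(\log U_0)$ is $\Omega^1_{U/W}$. Since $q$ is a $\G$-torsor, this module is $\O_U/(s^{2p-2})$. So the map is locally given by the matrix $\mathrm{diag}(1,\dots,1,s^{2p-2})$, and $s^{2p-2}$ kills the cokernel of each of its exterior powers. By faithful flatness of $q$, we conclude that
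\begin{equation}
\label{eqn: forms on W}
\theta\in s^e\,\Omega^j_W(\log W_0).
\end{equation}

Let $v$ be the valuation of a prime divisor over $x$, with local ring $R\subset k(X)$ and uniformizer $t$. Write
$$
\min_i\frac{v(N_i)}{pw_i}=\frac ar
$$
with positive integers $a,r$. Let $R'\subset k(X)(\tau)$ be the localization of $R[u^{\pm1},\tau]/(t-u\tau^r)$ at $(\tau)$. This is a discrete valuation ring with uniformizer $\tau$.

The substitution $s=\tau^a$ sends every $\nu_i$ into $R'$, and at least one of them to a unit. For large $m$ we have $I_m=\sum_iN_iI_{m-pw_i}$, as one checks on $A$. Hence $\B^\sigma$ is integral over $B^\sigma[s,\nu_1,\dots,\nu_n]$, and it also maps into $R'$. We obtain a morphism $\Spec R'\to W$ over $X$. By \eqref{eqn: forms on W}, $\theta$ lies in $\tau^{ae}\Omega^j_{R'}(\log\tau)$.

Since $d\log u=d\log t-r\,d\log\tau$, a basis of $\Omega^1_R(\log t)$ together with $d\log\tau$ is a basis of $\Omega^1_{R'}(\log\tau)$. So the coefficients of $\theta$ in a basis of $\Omega^j_R(\log t)$ lie in $\tau^{ae}R'\cap k(X)$. This proves that
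\begin{equation}
\label{eqn: valuative}
\theta\in\Omega^j_R(\log t),\qquad\text{and}\qquad\theta\in t\,\Omega^j_R(\log t)\subset\Omega^j_R\quad\text{if }j\ge2,
\end{equation}
as required. \qed

\subsubsection{Proof of Corollary \ref{cor: larger groups}}

Let $P\subset G$ be a Sylow $p$-subgroup. An equivariant splitting of $Y$ shows that $Y/P$ is $F$-pure. So \eqref{eqn: valuative} holds on $Y/P$; this is immediate if $P$ is trivial.

Let $v$ be a divisorial valuation centered at the singular point of $Y/G$. The local degrees of its extensions to $k(Y/P)$ add up to $[G:P]$, so one of them is prime to $p$. That extension of discrete valuation rings is tame. Hence a basis of the logarithmic differentials downstairs remains a basis upstairs, and \eqref{eqn: valuative} descends to $v$. \qed

\section{Tameness and extremal examples}
\label{sec: tame}

We begin with a family of examples, for which Theorem \ref{thm: criterion} reduces $F$-purity to a computation in one variable.

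\begin{ex}
\label{ex: frieze}
Let $p\ge5$ and put $M(a)=\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$. Consider
$$
Y=\{(a_1,\dots,a_p)\in\A^p\;|\;M(a_1)\cdots M(a_p)=-I\},
$$
the variety of Coxeter's frieze patterns of period $p$ \cite{Coxeter71}. The cyclic shift $\sigma$ preserves $Y$. The matrix $M=M(-2)$ is the negative of a unipotent matrix, so $y=(-2,\dots,-2)$ is a fixed point of $\sigma$ in $Y$.

After right translation, the partial derivatives of the product map $\A^p\to\mathrm{SL}_2$ at $y$ are the nilpotent matrices $M^{i-1}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)M^{1-i}$. The first three have distinct kernels, spanned by $(1,0)$, $(-2,1)$ and $(3,-2)$, so they span $\mathfrak{sl}_2$. Thus $Y$ is smooth of dimension $p-3$ at $y$. Its cotangent space is a quotient of the regular representation, and is therefore a single Jordan block of size $t=p-3$.

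The fixed scheme is defined by $M(a)^p=-I$. Write $M(a)^p=\alpha M(a)+\beta I$ and $a=\lambda+\lambda^{-1}$. Then
$$
\alpha=\frac{\lambda^p-\lambda^{-p}}{\lambda-\lambda^{-1}}=(a^2-4)^{(p-1)/2},
$$
and taking traces gives $2(\beta+1)=(a+2)^p-a\alpha$. Near $a=-2$, the ideal $(\alpha,\beta+1)$ is therefore generated by $(a+2)^{(p-1)/2}$. So the length at $y$ is
$$
\ell=\frac{p-1}2=\frac{p+1+t}{p+1-t}.
$$
By Theorem \ref{thm: criterion}, the quotient of a small invariant neighborhood of $y$ is an $F$-pure isolated $\Z/p$-quotient.

For $p=5$, this quotient is a Gorenstein surface, and it is canonical by Theorem \ref{thm: main}(2). Its local fundamental group is $\Z/5$, so it is $E_8^1$ by \cite{Artin77}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm: tame}]
Suppose some $\sigma\in G$ of order $p$ has a fixed point. Passing to the preimage of an affine open subset of $Y/G$, we may assume that $Y$ is affine and has an equivariant splitting. Let $y$ be a general point of a $c$-dimensional component of the fixed locus of $\sigma$.

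If $\sigma$ has a Jordan block of size $p$ at $y$, then $n\ge p$. Otherwise, Propositions \ref{prop: slice} and \ref{prop: converse} give a non-degenerate automorphism of a power series ring of dimension $n-c$. Proposition \ref{prop: non-degenerate}(2) then gives $n-c\ge p-3$. In both cases $p\le n+3$.

Hence, if $p>n+3$, all stabilizers have order prime to $p$. The complete local rings of $Y/G$ are then direct summands of regular rings, so they are strongly $F$-regular. The last assertion of the theorem is Example \ref{ex: frieze}.
\end{proof}

\end{document}
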